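\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}

\title{What Makes Temporality Grow:\\ Linear Lower Bounds and an Excluded-Minor Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{temporality} of a graph is the least number of time-labels per edge that suffices to make every simple path time-respecting. Mertzios, Michail and Spirakis bounded it from below by the size of an \emph{edge-kernel} and obtained the bound $\Omega(n^{1/3})$ for planar graphs. They asked how it behaves in graphs of bounded degree, and whether anything other than an edge-kernel can make it large. We answer both questions. We first show that the $n$-vertex square grid has temporality $\Theta(n)$, the largest possible order. So do some graphs of maximum degree 3 and bounded treewidth, all of whose edge-kernels have constant size. It follows that the Bellman--Ford algorithm is asymptotically optimal among fixed relaxation sequences, even on planar graphs. We then show that the largest temporality at pathwidth $p$ is $\Theta(\log^{\lfloor (p-1)/2\rfloor}n)$. Finally, we identify all causes of unbounded temporality in undirected graphs. A class has bounded temporality if and only if it excludes as a minor one graph from each of three explicit families: three-row grids, outerplanar graphs and doubled binary trees.
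\end{abstract}

\section{Introduction}

In a \emph{temporal network}, each edge of an underlying graph carries a set of labels, the times at which it can be used. A path can be traversed only if its edges offer a strictly increasing sequence of labels. Making an edge available costs resources, so a designer wants to keep the paths of the underlying graph with few labels.

Mertzios, Michail and Spirakis~\cite{MMS} made this precise with two parameters. Among the labelings that keep \emph{all} simple paths of $G$, the \emph{temporality} $\tau(G)$ minimizes the largest number of labels on an edge, and the \emph{temporal cost} $\kappa(G)$ minimizes the total number of labels. Opening every edge at all times $1,\dots,n-1$ gives $\tau(G)\le n-1$. Trees, rings and acyclic digraphs need at most a constant number of labels per edge.

For lower bounds they introduced \emph{edge-kernels}. These are sets of edges that simple paths can visit in every order, and a kernel of size $k$ forces $\tau(G)\ge k$. This gave $\Omega(n)$ for cliques and $\Omega(n^{1/3})$ for some planar graphs. They left open the case of regular and bounded-degree graphs. They also left open the underlying structural question: what, apart from edge-kernels, makes temporality grow?

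A small example shows that there is something else. Take a long grid with three rows, with left half $A$ and right half $B$. A path may stay in $A$ for as long as the labels allow and enter $B$ only afterwards. So there is a moment $t$ such that $A$ needs a full supply of labels up to $t$, and $B$ needs a full supply after $t$. But a Z-shaped path runs through $B$ and then returns through $A$. It needs labels on $B$ up to $t$ or labels on $A$ after $t$, and these come on top of the two supplies. Every doubling of the length therefore increases the number of labels per edge, although the edge-kernels stay bounded.

We show that effects of this kind, repeated at all scales, can drive the temporality up to its trivial upper bound. We also show that in undirected graphs they have exactly three sources.

\subsection{Related Work}

\noindent\textbf{Temporal Network Design.} The model extends that of Kempe, Kleinberg and Kumar~\cite{KKK}; see~\cite{Mi} for a survey. Later work on the design problems of~\cite{MMS} has mostly dealt with keeping reachabilities rather than paths~\cite{AGMS,KMMS}. For that requirement two labels per edge always suffice~\cite{MMS}.

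\smallskip
\noindent\textbf{Non-adaptive Shortest Paths.} The closest earlier bounds concern fixed sequences of edge relaxations that compute single-source distances for all weights. Such a sequence is essentially a labeling that keeps all paths from the source. Eppstein~\cite{Ep} proved that some digraphs with $m\ge n^{1+\varepsilon}$ edges need $\Omega(mn)$ relaxations, and that some with $m=O(n)$ need $\Omega(mn/\log n)$. His bounds also cover randomized sequences, and they give sparse digraphs of temporality $\Omega(n/\log n)$. He asked whether the logarithmic gap can be closed. Hu and Kozma~\cite{HK} found the optimal constant for complete digraphs. They also prove a hardness result by gap amplification, and they record the sparse case as open.

\smallskip
\noindent\textbf{Supersequences and Fair Division.} For grids we use the bound of Kleitman and Kwiatkowski~\cite{KK} on words that contain all permutations. The accompanying routing is in the style of Pach and Wenger~\cite{PW}. For bounded treewidth we divide time fairly among parts of the graph. The division lemma is a relative of the theorem of Stromquist and Woodall~\cite{SW}, and we prove the version we need.

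\smallskip
\noindent\textbf{Graph Minors.} Graphs without a long ladder minor were described by Huynh et al.~\cite{HJMSW}. Rambaud~\cite{Ra} extended this to products of a fixed tree with a long path. His theorem is an essential input to our characterization, as is Tutte's decomposition of 2-connected graphs~\cite{Tu1}.

\subsection{Contribution}

After the definitions in \S\ref{sec:prel}, Part I treats graphs of linear temporality. In \S\ref{sec:grid} we prove that the $n$-vertex square grid has $\tau=\Theta(n)$ and $\kappa=\Theta(n^2)$ (Theorem~\ref{thm:grid}). This settles the order of magnitude for planar, bounded-degree and regular graphs of fixed degree at least 3. It also closes Eppstein's gap for deterministic sequences. In \S\ref{sec:tw} we obtain the same bounds for graphs of maximum degree 3 and bounded treewidth (Theorem~\ref{thm:tw}). Their edge-kernels have constant size, so the gap between edge-kernels and temporality is as large as it could be.

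Part II determines when temporality is small. In \S\ref{sec:pw} we find its exact order for every fixed pathwidth (Theorem~\ref{thm:pw}). In \S\ref{sec:char} we prove that temporality is bounded exactly when three explicit minors are excluded (Theorem~\ref{thm:char}). In particular, the temporality of a minor-closed class is either bounded or $\Omega(\log n)$. Open problems are listed in \S\ref{sec:conc}.

All results hold for undirected graphs and for symmetric digraphs. The characterization does not cover arbitrary digraphs.

\section{Preliminaries}\label{sec:prel}

\subsection{Labelings and Schedules}

Graphs are finite, simple and undirected unless we say otherwise. Paths are simple and have a direction of traversal. A \emph{labeling} $\lambda$ gives each edge a finite set of natural numbers. It \emph{preserves} a path $e_1,\dots,e_k$ if there are $l_1<\dots<l_k$ with $l_i\in\lambda(e_i)$. Over all labelings that preserve all paths of $G$, we set
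\[
\tau(G)=\min_\lambda\max_e|\lambda(e)|,\qquad \kappa(G)=\min_\lambda\sum_e|\lambda(e)|.
\]
These are $\tau(G,\textit{all paths})$ and $\kappa(G,\textit{all paths})$ in the notation of~\cite{MMS}. Clearly $\kappa(G)\le|E(G)|\,\tau(G)$ and $\tau(G)\le n-1$.

A \emph{schedule} is a word whose letters are edges. A word \emph{contains} a sequence if the sequence is a subsequence of it, not necessarily contiguous. The \emph{multiplicity} of a word is the largest number of occurrences of one letter. Sorting the pairs (edge, label) by label, with ties broken arbitrarily, turns a labeling into a schedule that contains every preserved path. Conversely, positions in a schedule can serve as labels. So $\tau(G)$ is the least multiplicity, and $\kappa(G)$ the least length, of a schedule that contains all paths of $G$.

Replacing each edge by two opposite arcs changes both parameters by a factor of at most 2. In one direction we forget the orientations of the letters, and in the other we replace each letter by its two arcs.

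\begin{lemma}\label{lem:minor}
If $H$ is a minor of $G$, then $\tau(H)\le\tau(G)$ and $\kappa(H)\le\kappa(G)$.
\end{lemma}
\begin{proof}
Fix disjoint connected branch sets in $G$, and a representative edge of $G$ for each edge of $H$. A path of $H$ meets each branch set at most once. It therefore lifts to a path of $G$ that uses the representatives in the same order. Now restrict a schedule of $G$ to the representatives.
\end{proof}

\begin{observation}\label{obs:last}
Let $\sigma_1$ be the shortest prefix of $\sigma=\sigma_1\sigma_2$ that contains all paths of a finite family, and suppose that $\sigma_1$ is nonempty. Then some path $P$ of the family is contained in no shorter prefix. If $\sigma$ contains a path that traverses $P$ and later $Q$, then $\sigma_2$ contains $Q$.
\end{observation}

\subsection{Further Definitions}

The \emph{$a\times b$ grid} has $a$ rows and $b$ columns of vertices. A \emph{crossing path} runs from its top-left corner to its bottom-right corner. Let $c(a,b)$ be the least length of a word containing all crossing paths. Then $c(a,b)=c(b,a)$, and $c$ is nondecreasing in both arguments. The reversals of the crossing paths require the same length.

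A \emph{two-terminal graph} has two distinguished vertices. We write $A\cdot B$ for series composition, $A\parallel B$ for parallel composition (merging parallel edges), and $\mathsf e$ for a single edge. Put $O_0=D_0=\mathsf e$ and
\[
O_h=(O_{h-1}\cdot O_{h-1})\parallel\mathsf e,\qquad
D_h=\mathsf e\cdot(D_{h-1}\parallel D_{h-1})\cdot\mathsf e .
\]
The graph $O_h$ is a maximal outerplanar graph. For $h\ge1$, the graph $D_h$ consists of two complete binary trees whose corresponding leaves are joined, with a pendant edge at each root. Both graphs have an automorphism exchanging the terminals, and each of their edges lies on a path between the terminals. Let $Z_h$ be the $3\times2^h$ grid. Each of $Z_h,O_h,D_h$ has $O(2^h)$ vertices and is a minor of the next graph of its family.

A \emph{rooted minor} of a two-terminal graph is a minor in which the two terminals become the two terminals.

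\part*{Part I}

\section{The Temporality of Planar Graphs}\label{sec:grid}

Let $S(K)$ be the least length of a word over $\{1,\dots,K\}$ that contains all $K!$ permutations. Kleitman and Kwiatkowski~\cite{KK} proved that $S(K)\ge K^2-C_\varepsilon K^{7/4+\varepsilon}$ for every $\varepsilon>0$. In particular,
\begin{equation}\label{eq:kk}
S(K)\ge K^2\bigl(1-O(K^{-1/5})\bigr).
\end{equation}
We apply this to a kernel whose elements are whole subgrids, and then iterate. The leading constant 1 in~\eqref{eq:kk} keeps the total loss bounded.

\begin{lemma}\label{lem:blocks}
For $a,b,K\ge2$ we have $c\bigl(a+4K,\,K(b+4K)\bigr)\ge S(K)\,c(a,b)$.
\end{lemma}
\begin{proof}
Place $a\times b$ subgrids $B_1,\dots,B_K$ side by side in the middle $a$ rows. Leave a \emph{channel} of $2K$ columns between consecutive subgrids, and at least one column at each end.

\emph{Routing.} Let $\pi$ be a permutation and let $P_j$ be a crossing path of $B_j$ for each $j$. We construct a crossing path of the large grid that traverses $P_{\pi(1)},\dots,P_{\pi(K)}$ in this order.

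First we draw $2K-1$ disjoint left-to-right \emph{lanes}, numbered from top to bottom. In the columns of $B_{\pi(j)}$, lane $2j-1$ follows $P_{\pi(j)}$. There a lane $i<2j-1$ follows row $i$, and a lane $i>2j-1$ follows row $a+2K+i$. The lanes thus reach both sides of every channel in their proper order.

Inside a channel, lane $i$ changes rows in the $i$th column if it must go up, and in the $(2K-i)$th column if it must go down. Of two lanes going up, the upper one turns first. Of two going down, the lower one turns first. In all other cases two lanes occupy disjoint ranges of rows. So the lanes stay disjoint.

Extend the lanes horizontally to the outermost columns. Join lanes $2j-1$ and $2j$ in the last column, and lanes $2j$ and $2j+1$ in the first column. Extend the first lane up to the top-left corner and the last lane down to the bottom-right corner. This gives the required path.

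\emph{Counting.} Let $\sigma$ contain all crossing paths of the large grid. For each $j$, scan $\sigma$ from the left and repeatedly cut off a shortest factor that contains all crossing paths of $B_j$. Mark the last position of each factor with $j$. A position marked $j$ holds an edge of $B_j$, so no position is marked twice. Let $\omega$ be the word of marks. Each factor for $j$ has at least $c(a,b)$ letters from $B_j$, so $|\sigma|\ge|\omega|\,c(a,b)$.

It remains to show that $\omega$ contains every permutation $\pi$. Put $p_0=0$, and let $p_i$ be the first position after $p_{i-1}$ marked $\pi(i)$. Suppose that for some $k$ the positions $p_0,\dots,p_{k-1}$ exist but $p_k$ does not.

For $i<k$, the minimality of the factors gives a crossing path $P_{\pi(i)}$ of $B_{\pi(i)}$ that is not contained strictly between $p_{i-1}$ and $p_i$. Similarly, some crossing path $P_{\pi(k)}$ of $B_{\pi(k)}$ is not contained after $p_{k-1}$. Choose the other $P_j$ arbitrarily and combine them as above. In any occurrence of the combined path in $\sigma$, induction shows that $P_{\pi(i)}$ ends at or after $p_i$ for all $i<k$. Then $P_{\pi(k)}$ occurs after $p_{k-1}$, a contradiction.
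\end{proof}

\begin{theorem}[Planar Graphs]\label{thm:grid}
We have $c(N,N)=\Omega(N^4)$. Hence the square grid on $n$ vertices has $\tau=\Theta(n)$ and $\kappa=\Theta(n^2)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:blocks} to the $s\times s$ grid, transpose, and apply it again. By monotonicity,
\[
c(N,N)\ge S(K)^2\,c(s,s)\qquad\text{whenever }N\ge K(s+8K).
\]
Take $K=\lfloor N^{1/3}\rfloor$ and $s=\lfloor N/K\rfloor-8K$, so that $Ks/N=1-O(N^{-1/3})$. Write $\gamma(N)=c(N,N)/N^4$. By~\eqref{eq:kk} there are constants $C$ and $N_0$ such that, for $N\ge N_0$, we have $2\le s\le N/2$, $CN^{-1/15}\le1/2$ and
\[
\gamma(N)\ge\Bigl(\frac{S(K)}{K^2}\Bigr)^2\Bigl(\frac{Ks}{N}\Bigr)^4\gamma(s)\ge\bigl(1-CN^{-1/15}\bigr)\gamma(s).
\]
Iterate until the side drops below $N_0$. The side at least halves in each step, so the terms $CN^{-1/15}$ have a bounded sum. The product of the factors is therefore bounded away from 0. Since $\gamma(s)>0$ for $2\le s<N_0$, we get $\gamma(N)=\Omega(1)$.

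The grid has fewer than $2n$ edges, so the bounds on $\tau$ and $\kappa$ follow.
\end{proof}

The grid is a minor of a planar graph of maximum degree 3 on $O(n)$ vertices. For each fixed $d\ge3$, that graph is a subgraph of a $d$-regular graph on $O(n)$ vertices. By Lemma~\ref{lem:minor}, the largest temporality in each of these classes is $\Theta(n)$.

\subsection{An Application: Non-adaptive Shortest Paths}

Start with the estimates $d(s)=0$ at a source $s$ and $d(v)=\infty$ elsewhere. \emph{Relaxing} an arc $(u,v)$ of weight $w$ replaces $d(v)$ by $\min\{d(v),d(u)+w\}$. The Bellman--Ford algorithm uses a fixed sequence of $O(mn)$ relaxations.

\begin{corollary}
Consider the symmetric digraph of the $n$-vertex square grid, with the source at a corner. Every fixed sequence of relaxations that computes the distances for all weights in $\{0,1\}$ has length $\Omega(n^2)$.
\end{corollary}
\begin{proof}
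Give weight 0 to the arcs of a crossing path and weight 1 to all other arcs. The estimate at the opposite corner reaches 0 only if the sequence contains this path. Now apply Theorem~\ref{thm:grid}.
\end{proof}

\section{Linear Temporality without Large Edge-Kernels}\label{sec:tw}

We first identify what edge-kernels measure.

\begin{lemma}\label{lem:kernel}
Every edge-kernel in a graph of treewidth less than $w$ has at most $8w$ edges.
\end{lemma}
\begin{proof}
Let the kernel have $k$ edges. By the standard separator property of treewidth, there is a set $X$ of at most $w$ vertices such that each component of $G-X$ contains at most $k/2$ kernel edges. One path contains the whole kernel, so at most $2w$ kernel edges meet $X$.

Repeatedly pick two unused kernel edges from different components, until the unused ones that avoid $X$ lie in a single component. This gives at least $(k-2w-k/2)/2=k/4-w$ pairs. Order the kernel so that each pair is consecutive. A path with this order visits $X$ between the two edges of each pair, so $k/4-w\le w$.
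\end{proof}

Conversely, large treewidth forces a large grid minor~\cite{RS5}. Large grids have large edge-kernels~\cite{MMS}, and kernels lift from minors as in Lemma~\ref{lem:minor}. So a class has bounded edge-kernels if and only if it has bounded treewidth.

We now show that this is compatible with linear temporality. Given a short schedule, we divide the time axis among the leaves of a binary tree, so that each leaf receives time during which its own edges are closed. Every subtree will receive only a bounded number of intervals. This lets a single path follow the division.

\begin{lemma}[Division]\label{lem:div}
Let $T\subseteq\mathbb R$ be a union of at most $24$ bounded intervals, and let $\alpha,\beta$ be finite measures on $\mathbb R$ without atoms. Then $T$ can be partitioned into $T_1$ and $T_2$, each a union of at most $24$ intervals, such that
\[
\alpha(T_1)\le\frac{\alpha(T)+\beta(T)}4\qquad\text{and}\qquad\beta(T_2)\le\frac{\alpha(T)+\beta(T)}4 .
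\]
\end{lemma}
\begin{proof}
We begin with one interval $J$ and a number $x\in[0,1]$. We claim that there is $J'\subseteq J$ with
\begin{equation}\label{eq:arc}
\alpha(J')\le x\,\alpha(J),\qquad\beta(J\setminus J')\le(1-x)\,\beta(J),
\end{equation}
such that $J'$ and $J\setminus J'$ are each a union of at most two intervals. If $\alpha(J)=0$, take $J'=J$. Otherwise, map $z\in J$ to the point $\alpha(J\cap(-\infty,z])/\alpha(J)$ of the circle $\mathbb R/\mathbb Z$. Let $J'$ be the preimage of a uniformly random arc of length $x$. Then $\alpha(J')=x\,\alpha(J)$, and each point of $J$ lies in $J'$ with probability $x$. So some arc satisfies~\eqref{eq:arc}.

Let $a=\alpha(T)$ and $b=\beta(T)$; we may assume $a+b>0$. Let $\theta$ be the point of $[1/4,3/4]$ closest to $b/(a+b)$. Then
\begin{equation}\label{eq:theta}
\theta a\le(a+b)/4,\qquad(1-\theta)b\le(a+b)/4 .
\end{equation}
Indeed, if $\theta=b/(a+b)$, then both left sides equal $ab/(a+b)$. If $b<(a+b)/4$, they equal $a/4$ and $3b/4$. The remaining case is symmetric.

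Write $T$ as a disjoint union of intervals $J_1,\dots,J_m$ with $m\le24$. Consider the polytope of all $x\in[0,1]^m$ with
\[
\sum_jx_j\,\alpha(J_j)=\theta a,\qquad\sum_jx_j\,\beta(J_j)=\theta b,\qquad\sum_jx_j=\theta m .
\]
It contains $(\theta,\dots,\theta)$, so it has a vertex $x$. At most three coordinates of a vertex are fractional. Put $J_j$ into $T_1$ if $x_j=1$ and into $T_2$ if $x_j=0$. Split each remaining $J_j$ by~\eqref{eq:arc} with $x=x_j$, putting $J'$ into $T_1$.

Then $\alpha(T_1)\le\theta a$ and $\beta(T_2)\le(1-\theta)b$, so~\eqref{eq:theta} gives the two inequalities. Each side receives at most $3m/4\le18$ whole intervals and at most $6$ further ones.
\end{proof}

\begin{theorem}[Bounded Treewidth]\label{thm:tw}
There are $n$-vertex graphs of maximum degree $3$, with treewidth and edge-kernels bounded by an absolute constant, for which $\tau=\Theta(n)$ and $\kappa=\Theta(n^2)$.
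\end{theorem}
\begin{proof}
Take the complete binary tree of height $h\ge1$. Replace each node $x$ by a clique $Q_x$ on $72$ vertices, and join the cliques of adjacent nodes completely. The resulting graph $G_h$ has $O(2^h)$ vertices, bounded degree and treewidth at most $143$. We show that $\kappa(G_h)\ge4^h$.

\emph{Dividing time.} Let $\sigma$ be a schedule of length $L$, where $1\le L<4^h$. Position $p$ \emph{belongs to} a leaf $v$ if the $p$th letter is an edge inside $Q_v$. For a node $x$, let $\mu_x$ be Lebesgue measure restricted to the cells $(p-1,p]$ whose positions belong to leaves in the subtree of $x$. If $x$ has children $y,z$, then $\mu_x=\mu_y+\mu_z$.

Give the set $(0,L]$ to the root. Going down the tree, split the set $T_x$ of each inner node into $T_y$ and $T_z$ by Lemma~\ref{lem:div}, with $\alpha=\mu_y$ and $\beta=\mu_z$. Every $T_x$ is a union of at most $24$ intervals. The quantity $\mu_x(T_x)$ drops by a factor of at least 4 at each level. So the sets $T_v$ of the leaves partition $(0,L]$, and each satisfies $\mu_v(T_v)\le L/4^h<1$.

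\emph{The path.} List the maximal intervals of all the sets $T_v$ from left to right as $J_1,\dots,J_M$. Let $v_i$ be the leaf that owns $J_i$, and note that $v_i\ne v_{i+1}$. For each node $x$, the terms of $v_1,\dots,v_M$ in the subtree of $x$ form at most $24$ runs.

Walk in the tree from $v_1$ to $v_2$, then to $v_3$, and so on, along shortest paths. The walk uses each tree edge at most $24$ times in each direction. It visits an inner node at most $72$ times and a leaf at most $24$ times. At each visit to an inner node $x$, take a new vertex of $Q_x$. At each visit to a leaf $v$, take two new vertices of $Q_v$. This gives a simple path of $G_h$ that traverses edges $e_1,\dots,e_M$ in order, with $e_i$ inside $Q_{v_i}$.

\emph{The schedule does not contain this path.} If position $p$ belongs to a leaf $v$, then $\mu_v(T_v)<1$ lets us choose a point of $(p-1,p]$ outside $T_v$. Let $J_{j(p)}$ be the interval containing this point. Then $j$ is nondecreasing and $v_{j(p)}\neq v$.

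Suppose that $e_1,\dots,e_M$ occur at positions $p_1<\dots<p_M$. Then $j(p_i)\ne i$ for all $i$. Hence $j(p_1)\ge2$, and by induction $j(p_i)\ge i+1$. For $i=M$ this is impossible. Thus $\kappa(G_h)\ge4^h$.

Finally, replace each vertex of degree $d$ by a path on $d$ vertices, each of which takes one of its edges. The new graph has maximum degree 3 and contains $G_h$ as a minor. Its size and treewidth are larger by at most a constant factor. Lemmas~\ref{lem:minor} and~\ref{lem:kernel} complete the proof.
\end{proof}

\part*{Part II}

\section{Graphs of Bounded Pathwidth}\label{sec:pw}

The branching in the last construction is necessary. When a graph is arranged along a line with small cuts, polylogarithmically many labels suffice.

\begin{lemma}[Chains]\label{lem:chain}
Let $w\ge1$, and let the edges of $G$ be partitioned into subgraphs $\Gamma_1,\dots,\Gamma_L$ with $\tau(\Gamma_i)\le q$. Suppose that, for each $i$, at most $w$ vertices lie in both $\Gamma_1\cup\dots\cup\Gamma_i$ and $\Gamma_{i+1}\cup\dots\cup\Gamma_L$. Then
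\[
\tau(G)=O_w\bigl(q\,(\log_22L)^{\lfloor(w-1)/2\rfloor}\bigr).
\]
For $w=2$ we have $\tau(G)\le10q$.
\end{lemma}
\begin{proof}
A \emph{$w$-walk} is a sequence in $\{1,\dots,L\}$ whose consecutive terms differ by 1, and which crosses each gap $\{i,i+1\}$ at most $w$ times.

Cut a path of $G$ into maximal subpaths that each lie in one $\Gamma_i$. List their indices, and insert the intermediate integers between consecutive indices. Each crossing of the gap $\{i,i+1\}$ uses a different one of the at most $w$ shared vertices, so this is a $w$-walk.

Let $u_w$ be the least multiplicity of a word containing all $w$-walks. Replacing each letter $i$ of that word by an optimal schedule of $\Gamma_i$ shows that $\tau(G)\le q\,u_w$.

Call a walk \emph{rising} if it starts at its minimum and ends at its maximum. Let $r_w$ be the least multiplicity of a word containing all rising $w$-walks. We have $u_0=1$. Also $r_1=r_2=1$, because a rising walk crosses each gap in its range an odd number of times.

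Cut a $w$-walk at one visit to its minimum and one visit to its maximum. The middle part is rising or is the mirror image of a rising walk, and it crosses every gap in the range. The other two parts are therefore $(w-1)$-walks. Hence
\begin{equation}\label{eq:u}
u_w\le2u_{w-1}+2r_w ,
\end{equation}
which gives $u_1\le4$ and $u_2\le10$.

Now let $w\ge3$. Consider a rising $w$-walk in an interval $I$ with median $m$, and let $I^-$ and $I^+$ be the parts of $I$ below and above $m$. If the walk avoids $m$, it lies in $I^-$ or in $I^+$. Otherwise, it consists of a possibly empty rising walk in $I^-$, a closed walk from the first to the last visit to $m$, and a possibly empty rising walk in $I^+$. The steps outside the closed walk cross every gap in the range, so the closed walk is a $(w-1)$-walk.

Cut the closed walk into three parts at a visit to its minimum and a visit to its maximum. The middle part crosses every gap in the range of the closed walk, and so do the other two parts together. Thus all three are $(w-2)$-walks.

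Let $U_I$ be an optimal word for $(w-2)$-walks, restricted to $I$. The recursively defined word $R(I)=R(I^-)\,U_IU_IU_I\,R(I^+)$, with $R(\emptyset)$ empty, contains all rising $w$-walks in $I$. Therefore $r_w\le3u_{w-2}\log_22L$. Together with~\eqref{eq:u}, this proves the lemma by induction on $w$.
\end{proof}

The matching lower bound is the argument from the introduction, with harder paths along the legs of the Z.

\begin{lemma}\label{lem:zig}
For $w\ge1$ and $\ell\ge2$ we have $c(w+2,2\ell+3)\ge2c(w+2,\ell)+c(w,\ell)$.
\end{lemma}
\begin{proof}
The large grid consists of a spare column, a $(w+2)\times\ell$ subgrid $A$, a spare column, a $(w+2)\times\ell$ subgrid $B$, and a spare column. Let $\sigma$ contain all its crossing paths. Write $\sigma=\sigma_1\sigma_2$, where $\sigma_1$ is the shortest prefix that contains all crossing paths of $A$.

Any crossing path of $A$ can be followed by any crossing path of $B$, using the middle spare column. By Observation~\ref{obs:last}, $\sigma_2$ contains all crossing paths of $B$. So $\sigma_1$ has at least $c(w+2,\ell)$ letters from $A$, and $\sigma_2$ has at least as many from $B$.

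Let $B'$ consist of rows $1,\dots,w$ of $B$, and $A'$ of rows $2,\dots,w+1$ of $A$. Let $P$ be a crossing path of $B'$, and let $Q$ be a reversed crossing path of $A'$. The following is a crossing path of the large grid. Follow row 1 to $B'$ and traverse $P$. Move to row $w+1$ in the last column, follow that row leftwards to $A'$, and traverse $Q$. Descend in the first column and follow row $w+2$ to the end.

Since $\sigma$ contains this path, $\sigma_1$ contains $P$ or $\sigma_2$ contains $Q$. This holds for every pair $(P,Q)$, so $\sigma_1$ contains all such $P$ or $\sigma_2$ contains all such $Q$. Hence $\sigma_1$ has at least $c(w,\ell)$ letters from $B$, or $\sigma_2$ has at least $c(w,\ell)$ letters from $A$. These letters were not counted before.
\end{proof}

\begin{theorem}[Pathwidth]\label{thm:pw}
Fix $p\ge1$. Every $n$-vertex graph of pathwidth at most $p$ has temporality $O(\log^{\lfloor(p-1)/2\rfloor}n)$. The $p\times\ell$ grid, whose pathwidth is at most $p$, has temporality $\Theta(\log^{\lfloor(p-1)/2\rfloor}\ell)$.
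\end{theorem}
\begin{proof}
Take a path-decomposition of width at most $p$ in which no bag is contained in another. It has at most $n$ bags, and consecutive bags share at most $p$ vertices. Assign each edge to a bag containing it and apply Lemma~\ref{lem:chain} with $w=q=p$.

For the lower bound, put $\ell_i=5\cdot2^i-3$, so that $\ell_0=2$ and $\ell_{i+1}=2\ell_i+3$. Let $\gamma_j(i)=c(2j+1,\ell_i)/2^i$. Then $\gamma_0(i)\ge1$, and Lemma~\ref{lem:zig} gives $\gamma_j(i+1)\ge\gamma_j(i)+\gamma_{j-1}(i)/2$. By induction, $\gamma_j(i)\ge2^{-j}\binom ij$. Take $j=\lfloor(p-1)/2\rfloor$ and the largest $i$ with $\ell_i\le\ell$, and divide by the number of edges.
\end{proof}

\section{The Causes of Unbounded Temporality}\label{sec:char}

\begin{theorem}[Characterization]\label{thm:char}
There are a constant $\delta>0$ and a function $g$ such that the following holds for every graph $G$ and every $h\ge1$.
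\begin{enumerate}
\item[(i)] If $G$ has $Z_h$, $O_h$ or $D_h$ as a minor, then $\tau(G)\ge\delta h$.
\item[(ii)] Otherwise, $\tau(G)\le g(h)$.
\end{enumerate}
\end{theorem}

\subsection{The Three Obstructions}

By Lemma~\ref{lem:minor}, it suffices to prove part (i) for the three graphs themselves. Theorem~\ref{thm:pw} gives $\tau(Z_h)=\Omega(h)$. The next lemma handles the other two.

\begin{lemma}
For $k\ge1$ we have $\tau(D_k)\ge k$ and $\tau(O_{2k-1})\ge k$.
\end{lemma}
\begin{proof}
An \emph{exit path} of a two-terminal graph ends at one terminal and avoids the other. Let $H_k$ denote either $D_k$ or $O_{2k-1}$ throughout. We show by induction that every word containing all exit paths of $H_k$ has multiplicity at least $k$. For $k=1$ this holds because some exit path has an edge.

For $k\ge2$, the graph $H_k$ has edge-disjoint copies $A,B$ of $H_{k-1}$ with the following property, which also holds with $A$ and $B$ exchanged:
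\begin{quote}
for every exit path $P$ of $A$ and every edge $f$ of $B$, some exit path of $H_k$ starts with $P$ and later uses $f$.
\end{quote}
In $D_k$, take the two copies from the definition. Continue $P$ through $B$ via $f$ to the other common terminal, and then take the pendant edge there.

The graph $O_{2k-1}$ contains four copies of $O_{2k-3}$ in series between its terminals. Let $A$ and $B$ be the second and the third. If $P$ does not end at their common terminal, append the edge between the terminals of $A$. Then pass through $B$ via $f$, and take the edge between the terminals of the fourth copy.

Let $\sigma$ contain all exit paths of $H_k$. Let $\sigma_A$ and $\sigma_B$ be its shortest prefixes that contain all exit paths of $A$ and of $B$, respectively. By symmetry, assume $|\sigma_B|\le|\sigma_A|$. By induction, some edge $f$ of $B$ occurs $k-1$ times in $\sigma_B$. By the property above and Observation~\ref{obs:last}, $f$ occurs again after $\sigma_A$.
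\end{proof}

\subsection{Operations that Keep Temporality Bounded}

\begin{lemma}\label{lem:ops}
Let $q,f\ge1$.
\begin{enumerate}
\item[(a)] If $\tau(G-v)\le q$ for some vertex $v$, then $\tau(G)\le2q$.
\item[(b)] If every block of $G$ has temporality at most $q$, then $\tau(G)\le2q$.
\item[(c)] Let $G$ arise from a multigraph $\Sigma$ with $\tau(\Sigma)\le q$ by replacing each edge $e$ by a two-terminal graph $H_e$ with $\tau(H_e)\le f$. Then $\tau(G)\le(q+2)f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use a schedule of $G-v$, then the list of edges at $v$ twice, and then the schedule of $G-v$ again.

(b) Root the block tree of each component. The blocks used by a path form a sequence of strictly decreasing depth followed by one of strictly increasing depth. Concatenate the schedules of the blocks by decreasing depth, and then again by increasing depth.

(c) A path of $G$ has an initial part inside one $H_e$, a middle part, and a final part inside one $H_e$. The middle part arises from a path of $\Sigma$ by replacing each edge $e$ by a path of $H_e$. Replace each letter $e$ in a schedule of $\Sigma$ by a schedule of $H_e$. Add one copy of the schedule of every $H_e$ at the beginning and one at the end.
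\end{proof}

\subsection{Reduction to 3-Connected Graphs}

We use Tutte's decomposition~\cite{Tu1} in its rooted form, the SPQR tree~\cite{DT}. Let $G$ be 2-connected and let $e_0$ be an edge. There is a rooted tree whose nodes $x$ carry two-terminal subgraphs $H_x$, called \emph{pieces}, with the following properties.
\begin{itemize}
\item The piece of the root is $G-e_0$, with the ends of $e_0$ as terminals. The pieces of the leaves are single edges. Every piece is connected, and its terminals are exactly its vertices that meet edges outside it.
\item The piece of an inner node $x$ arises from a two-terminal \emph{skeleton} $\Sigma_x$ by replacing its edges by the pieces of the children of $x$.
\item The skeleton is a path between the terminals (a \emph{series} node), or a bundle of parallel edges (a \emph{parallel} node), or a 3-connected minor of $G$ with the edge between the terminals removed (a \emph{rigid} node).
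\item No child of a series node is a series node. The pieces of parallel and rigid nodes are 2-connected.
\end{itemize}
We also use the following fact~\cite{Tu2}. For every element of a connected matroid, deleting it or contracting it leaves a connected matroid. Hence any three edges of a 2-connected multigraph form a triangle or three parallel edges in some minor.

\begin{lemma}\label{lem:spqr}
Let $q\ge2$ and $h\ge1$. Suppose that $G$ has neither $O_h$ nor $D_h$ as a minor, and that every 3-connected minor of $G$ has temporality at most $q$. Then $\tau(G)\le4\bigl(160(q+2)^2\bigr)^{2h-1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ops}(a) and (b), it suffices to prove $\tau(G-e_0)\le(160(q+2)^2)^{2h-1}$ for 2-connected $G$. Take the tree above. All skeletons have temporality at most $q$.

Let $o(x)$ be the largest $i$ such that $O_i$ is a rooted minor of $H_x$, and define $d(x)$ in the same way for $D_i$. The \emph{rank} of $x$ is $\rho(x)=o(x)+d(x)$, so $0\le\rho(x)\le2h-2$. Every edge of a skeleton lies on a path between its terminals. The piece of a child is therefore a rooted minor of the piece of its parent, and neither $o$ nor $d$ increases down the tree.

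We prove by induction on $\rho$ that pieces of rank at most $\rho$ have temporality at most $(160(q+2)^2)^{\rho+1}$. Put $f=(160(q+2)^2)^{\rho}$, so that $\tau(H_z)\le f$ whenever $z$ is a leaf or has rank less than $\rho$. Let $x$ be a parallel or rigid node of rank $\rho$, with terminals $s,t$.

\smallskip
\emph{Claim. If $y$ is a descendant of $x$ with no terminal in $\{s,t\}$, then $y$ has at most one child of rank $\rho$.}

Suppose that $z_1,z_2$ are two such children. By monotonicity, $o(z_i)=o(x)$ and $d(z_i)=d(x)$. Add an edge between the terminals of $\Sigma_y$, and apply the fact above to this edge and the edges representing $z_1$ and $z_2$. It follows that $H_y$ has $H_{z_1}\parallel H_{z_2}$ or $H_{z_1}\cdot H_{z_2}$ as a rooted minor.

Let $H'$ be $H_x$ with $H_y$ replaced by a single edge $e$. Then $H'$ is 2-connected, and $e$ meets neither $s$ nor $t$.

In the parallel case, take an $s$--$t$ path of $H'$ through $e$. It shows that $\mathsf e\cdot H_y\cdot\mathsf e$ is a rooted minor of $H_x$. Then $D_{d(x)+1}$ is a rooted minor of $H_x$, a contradiction.

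In the series case, take a cycle of $H'$ through $e$ and two disjoint paths from $\{s,t\}$ to this cycle. Their ends split the cycle into two arcs, one of which contains $e$. So $H_y\parallel\mathsf e$ is a rooted minor of $H_x$. Then so is $O_{o(x)+1}$, again a contradiction. This proves the claim.

\smallskip
Let $R$ be the set of inner nodes of rank $\rho$ in the subtree of $x$. Let $R_0\subseteq R$ consist of those with a terminal in $\{s,t\}$. Both $s$ and $t$ meet edges outside $H_x$, so a piece below $x$ can contain them only as terminals. Hence both $R$ and $R_0$ are subtrees containing $x$.

Let $y\in R\setminus R_0$. By the claim, the nodes of $R$ in the subtree of $y$ form a path $y=y_1,\dots,y_L$. Let $\Gamma_i$ be the union of the pieces of those children of $y_i$ that are not in $R$. Lemma~\ref{lem:ops}(c), applied to a subgraph of the skeleton, gives $\tau(\Gamma_i)\le(q+2)f$. The graphs $\Gamma_i$ partition the edges of $H_y$. The union $\Gamma_1\cup\dots\cup\Gamma_i$ meets the later ones only in the terminals of $y_{i+1}$. Lemma~\ref{lem:chain} with $w=2$ now gives
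\[
\tau(H_y)\le10(q+2)f .
\]

For $y\in R_0$, let $\Lambda_y$ be the union of the pieces of those children of $y$ that are not in $R_0$. Lemma~\ref{lem:ops}(c) gives $\tau(\Lambda_y)\le10(q+2)^2f$. The graphs $\Lambda_y$ partition the edges of $H_x$.

Now delete $s$ and $t$. For $y\in R_0$, what remains of $H_y$ is attached to the rest of $H_x-\{s,t\}$ in at most one vertex. So each cycle of $H_x-\{s,t\}$ has all or none of its edges in $H_y$. Consequently each cycle, and hence each block with an edge, lies in a single $\Lambda_y$. One application of Lemma~\ref{lem:ops}(b) and two of (a) give
\[
\tau(H_x)\le80(q+2)^2f .
\]

Finally, the blocks of the piece of a series node of rank $\rho$ are the pieces of its children. These children have rank at most $\rho$ and are not series nodes. By Lemma~\ref{lem:ops}(b), the piece has temporality at most $160(q+2)^2f$. This completes the induction.
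\end{proof}

\subsection{Proof of the Upper Bound}

Let $\mathcal D_0$ consist of the graph with no vertices. For $d\ge1$, call a graph $H$ \emph{$d$-basic} if it has no vertices or has a vertex $v$ with $H-v\in\mathcal D_{d-1}$. Let $\mathcal D_d$ consist of all graphs obtainable from $d$-basic graphs by clique-sums along cliques of at most two vertices, where edges of the clique may be deleted. These are the graphs of \emph{3-treedepth} at most $d$. By induction on $d$, both the $d$-basic graphs and $\mathcal D_d$ are closed under taking minors.

Rambaud~\cite{Ra} proved that a class has bounded $k$-treedepth if and only if, for some $\ell$, it excludes as minors the Cartesian products of all $k$-vertex trees with the $\ell$-vertex path. The only tree on three vertices is a path, so the case $k=3$ gives the following.

\begin{theorem}[Rambaud~\cite{Ra}]\label{thm:ram}
For every $\ell$ there is $d$ such that every graph without the $3\times\ell$ grid as a minor belongs to $\mathcal D_d$.
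\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:char}(ii)]
Fix $h$. We show by induction on $d$ that there is $F(d)\ge1$ such that every $G\in\mathcal D_d$ without $O_h$ and $D_h$ as minors has $\tau(G)\le F(d)$. We may take $F(0)=1$.

Let $d\ge1$, and let $H$ be a 3-connected minor of such a graph $G$. Then $H\in\mathcal D_d$. A 3-connected subgraph of a clique-sum along at most two vertices lies in one of the summands. Hence $H$ is a subgraph of a $d$-basic graph, and is itself $d$-basic.

So $H-v\in\mathcal D_{d-1}$ for some vertex $v$, and $H-v$ has neither $O_h$ nor $D_h$ as a minor. By induction and Lemma~\ref{lem:ops}(a), $\tau(H)\le2F(d-1)$. Lemma~\ref{lem:spqr} with $q=2F(d-1)$ now supplies $F(d)$.

If $G$ also excludes $Z_h$, then Theorem~\ref{thm:ram} places $G$ in $\mathcal D_d$ for some $d$ that depends only on $h$. Put $g(h)=F(d)$.
\end{proof}

\subsection{Consequences}

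For a class $\mathcal C$, let $\tau_{\mathcal C}(n)$ be the largest temporality of a graph in $\mathcal C$ with at most $n$ vertices.

\begin{corollary}
Let $\mathcal C$ be closed under minors. If $\mathcal C$ omits a graph from each of the families $(Z_h)$, $(O_h)$ and $(D_h)$, then $\tau_{\mathcal C}(n)=O(1)$. Otherwise $\tau_{\mathcal C}(n)=\Omega(\log n)$. If $\mathcal C$ has unbounded treewidth, then $\tau_{\mathcal C}(n)=\Theta(n)$.
\end{corollary}
\begin{proof}
The first two statements follow from Theorem~\ref{thm:char}, because each family is increasing in the minor order and its $h$th member has $O(2^h)$ vertices. A minor-closed class of unbounded treewidth contains all grids~\cite{RS5}, so Theorem~\ref{thm:grid} gives the last statement.
\end{proof}

By Theorem~\ref{thm:pw}, the graphs of pathwidth at most 3 show that the bound $\Omega(\log n)$ cannot be improved.

\begin{corollary}
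For every fixed $k$, there is a linear-time algorithm that decides whether an undirected graph satisfies $\tau(G)\le k$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:minor} these graphs form a minor-closed class, which is described by finitely many excluded minors~\cite{RS20}. The class omits a grid, so it has bounded treewidth~\cite{RS5}. Membership can then be tested in linear time~\cite{Bo,Co}.
\end{proof}

\section{Conclusions and Further Research}\label{sec:conc}

Planarity, bounded degree and bounded treewidth each leave room for temporality of the largest possible order. Bounded pathwidth reduces it to a power of $\log n$, whose exponent we have determined. In undirected graphs, unbounded temporality always comes from one of three families of minors.

The main remaining problem is a characterization for arbitrary digraphs. For undirected graphs, we do not know which minor-closed classes have polylogarithmic temporality. Nor do we know the least treewidth at which temporality can be linear, or whether linear temporality occurs in graphs that are both planar and of bounded treewidth. Our function $g$ is very large, and a polynomial bound would be of interest for approximating temporality. Finally, our hard paths depend on the schedule, so the lower bounds of Part I do not apply to randomized relaxation sequences.

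\end{document}
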